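# Minimal Flags of the $G_2$ and Other Exceptional Integrable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $G_2$ integrable system is exactly solvable because it preserves a flag of polynomials with characteristic vector $(1,2)$. The smallest characteristic vector is determined here for the rational models of all exceptional and dihedral reflection groups and for the trigonometric models of all reduced root systems. Arbitrary polynomial coordinates and coupling constants are allowed. For the rational $E_8$ model the answer is $(1,3,4,5,6,7,8,10)$, which is smaller than the vector $(1,3,5,5,7,7,9,11)$ regarded until now as minimal. The corresponding algebraic form of the $E_8$ Hamiltonian is given by a closed formula. For the trigonometric models all weighted invariant flags are found.

## 1. Introduction

Let $\mathcal R\subset\mathbb R^n$, $n\ge2$, be a reduced irreducible root system with reflection group $W$. Its rational and trigonometric Hamiltonians [1] are

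$$
\mathcal H^{(r)}=-\tfrac12\Delta+\tfrac12\omega^2|x|^2+\frac12\sum_{\alpha>0}\frac{k_\alpha(k_\alpha-1)|\alpha|^2}{(\alpha\cdot x)^2},\tag{1.1}
$$

$$
\mathcal H^{(t)}=-\tfrac12\Delta+\frac18\sum_{\alpha>0}\frac{k_\alpha(k_\alpha-1)|\alpha|^2}{\sin^2\frac12(\alpha\cdot x)} .\tag{1.2}
$$

Here $\omega\neq0$, the couplings $k_\alpha$ are $W$-invariant, and in (1.2) $\mathcal R$ is crystallographic. For $G_2$ these operators describe the relative motion of three particles with two- and three-body interactions.

Rosenbaum, Turbiner and Capella [2] proved that both $G_2$ models are exactly solvable. After the ground state is gauged away, each preserves the spaces $\langle t_1^{p_1}t_2^{p_2}\mid p_1+2p_2\le m\rangle$ in suitable invariant variables. These spaces define the hidden algebra $g^{(2)}$.

In general, let $\mathcal A$ be the ring of $W$-invariant polynomials for (1.1), or of $W$-invariant trigonometric polynomials on the weight lattice for (1.2). A *flag* is given by any generators $t_1,\dots,t_n$ of $\mathcal A$ over $\mathbb C$ and positive integer weights $f_i$:

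$$
\mathcal P_m=\langle t_1^{p_1}\cdots t_n^{p_n}\mid f_1p_1+\dots+f_np_n\le m\rangle,\qquad m=0,1,2,\dots\tag{1.3}
$$

The vector $f$, arranged in increasing order, is its *characteristic vector*. We call an invariant flag *minimal* if every other invariant flag has a characteristic vector at least as large in each component.

Invariant flags are known for all the models. They were found for the classical series in [3], for the trigonometric models in [4,5], for the rational $F_4,E_6,E_7,E_8$ models in [6], and for $H_3,H_4$ in [7]. The algebra $g^{(2)}$ also persists in the elliptic $G_2$ model [8].

Minimal flags were introduced by Boreskov, Turbiner and López Vieyra [6]. They tuned the basic invariants by computer algebra, and for the rational $E_8$ model they reported the minimal vector $(1,3,5,5,7,7,9,11)$. We know of no proof of minimality for any exceptional model of rank above two. Three results are obtained here.

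**(I)** *The rational $E_8$ model preserves a flag with characteristic vector $(1,3,4,5,6,7,8,10)$.*

**(II)** *For all couplings, the minimal vectors $f^*$ of the following rational models are:*

| $W$ | degrees $d$ | $f^*$ |
|---|---|---|
| $I_2(p)$, including $G_2=I_2(6)$ | $2,p$ | $(1,\lfloor (p-1)/2\rfloor)$ |
| $F_4$ | $2,6,8,12$ | $(1,2,2,3)$ |
| $E_6$ | $2,5,6,8,9,12$ | $(1,1,2,2,2,3)$ |
| $E_7$ | $2,6,8,10,12,14,18$ | $(1,2,2,2,3,3,4)$ |
| $E_8$ | $2,8,12,14,18,20,24,30$ | $(1,3,4,5,6,7,8,10)$ |
| $H_3$ | $2,6,10$ | $(1,2,3)$ |
| $H_4$ | $2,12,20,30$ | $(1,5,8,12)$ |

The existence of invariant flags with the listed vectors is quoted from [6] for $F_4,E_6,E_7$ and from [7] for $H_3,H_4$. All the lower bounds are proved here.

**(III)** *For all couplings, the invariant flags of a trigonometric model correspond to the nonzero dominant vectors $\xi=\sum f_i\alpha_i^\vee$ of the coroot lattice. The coroot of the highest root gives the minimal flag.*

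Section 2 reduces invariance of a flag to a condition on the metric. Section 3 gives the algebraic form of the $E_8$ model and proves (I). Section 4 proves (II) and (III). The special inequalities needed for $E_8$ and $E_7$ are derived in Appendices A and B.

## 2. Invariant flags and the metric

### 2.1 A necessary condition

The gauge rotation $h=-2\Psi_0^{-1}(\mathcal H-E_0)\Psi_0$ by the ground state gives

$$
h^{(r)}=\Delta+2\sum_{\alpha>0}\frac{k_\alpha}{\alpha\cdot x}\,\partial_\alpha-2\omega\mathcal E,\qquad
h^{(t)}=\Delta+\sum_{\alpha>0}k_\alpha\cot\frac{\alpha\cdot x}{2}\,\partial_\alpha ,\tag{2.1}
$$

where $\partial_\alpha=\alpha\cdot\nabla$ and $\mathcal E=x\cdot\nabla$. Put

$$
\Gamma(F,G)=\nabla F\cdot\nabla G,\qquad \Gamma_{ij}=\Gamma(t_i,t_j).
$$

The *weight* $\delta(F)$ is the least $m$ with $F\in\mathcal P_m$. It satisfies $\delta(FG)=\delta(F)+\delta(G)$.

In both models $2\Gamma(F,G)=h(FG)-F\,hG-G\,hF$. Hence every invariant flag satisfies

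$$
\delta(\Gamma_{ij})\le f_i+f_j .\tag{2.2}
$$

Equivalently, $\delta(\Gamma(F,G))\le\delta(F)+\delta(G)$ for all $F,G\in\mathcal A$.

### 2.2 The rational models

For a $W$-orbit $c$ of mirrors, put $D_c=\prod_{\alpha\in c,\,\alpha>0}(\alpha\cdot x)^2$. The operator

$$
K_c=\sum_{\alpha\in c,\ \alpha>0}\frac{\partial_\alpha}{\alpha\cdot x}=\frac{\Gamma(D_c,\cdot)}{2D_c}
$$

maps $\mathcal A$ to itself. If (2.2) holds, then $K_c$ does not raise weights, and neither does $K=\sum_cK_c$.

The Jacobian of any system of generators is a constant multiple of $J=\prod_{\alpha>0}(\alpha\cdot x)$. Therefore

$$
\Delta=\sum_{i,j}\partial_{t_i}\Gamma_{ij}\partial_{t_j}-K ,\tag{2.3}
$$

and (2.2) implies that $\Delta$ does not raise weights either. Since $\omega\ne0$, a flag is invariant under $h^{(r)}$ exactly when it satisfies (2.2) and is invariant under $\mathcal E$.

Invariance under $\mathcal E$ allows us to choose homogeneous generators. Indeed, the polynomial ring $\bigoplus_m\mathcal P_m/\mathcal P_{m-1}$ then has a second grading, by degree in $x$. Choose minimal generators that are homogeneous for both gradings. There are $n$ of them, and their weights are the $f_i$. Lift them to homogeneous elements of $\mathcal P_{f_i}$. By induction on $m$, the monomials of weight $\le m$ in these lifts span $\mathcal P_m$.

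Thus *the invariant flags of a rational model are exactly the flags in homogeneous basic invariants that satisfy (2.2).* They do not depend on the couplings. The degrees of each group in (II) are distinct, so we write $t_d$ for the generator of degree $d$ and $f_d$ for its weight.

## 3. Algebraic form of the rational $E_8$ model

### 3.1 The coordinates

We use the parameters of the miniversal deformation of the $E_8$ singularity,

$$
\Phi=y^3+a(u)\,y+b(u),\tag{3.1}
$$

$$
a=w_2u^3+w_8u^2+w_{14}u+w_{20},\qquad b=u^5+w_{12}u^3+w_{18}u^2+w_{24}u+w_{30}.
$$

The monomials $\varphi_d=\partial\Phi/\partial w_d$ form a basis of $Q=\mathbb C[y,u]/(\Phi_y,\Phi_u)$. So $Q$ is identified with the tangent space to the parameter space.

We need the following theorem on simple singularities ([9]; see [10, §3] for a short account).

*The period map identifies the parameter space with $\mathbb C^n/W$, so that the $w_d$ are basic invariants of degree $d$. After a rescaling of $x$, the metric $\Gamma:Q^*\to Q$ is the inverse of the residue pairing followed by multiplication by $\Phi$.*

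For generic $w$, let $P_k$ be the critical points of $\Phi$, let $c_k=\Phi(P_k)$ be the critical values, and let $H=\Phi_{yy}\Phi_{uu}-\Phi_{yu}^2$. The theorem then reads

$$
\sum_{d,e}\Gamma(w_d,w_e)\,\varphi_d(P_k)\varphi_e(P_l)=\Gamma(c_k,c_l)=\delta_{kl}\,\Phi(P_k)H(P_k).\tag{3.2}
$$

### 3.2 The metric

The polynomials

$$
R=\Phi_u=a'y+b',\qquad S=y\Phi_u-\tfrac13a'\Phi_y=b'y-\tfrac13aa'
$$

vanish at the critical points. Take two points $P=(y,u)$ and $\tilde P=(\tilde y,\tilde u)$, and mark with a tilde the values at $\tilde P$. Define

$$
\mathcal M(P,\tilde P)=\big(3\tilde b\tilde y-\tfrac23\tilde a^2\big)R+\big(2\tilde a\tilde y+3\tilde b\big)S,\qquad
\mathcal G=\frac{\mathcal M(P,\tilde P)-\mathcal M(\tilde P,P)}{u-\tilde u}.\tag{3.3}
$$

At $u=\tilde u$ the expression $\mathcal M$ is symmetric in $y,\tilde y$. Hence $\mathcal G$ is a polynomial, symmetric in $P,\tilde P$.

For generic $w$, distinct critical points have distinct $u$-coordinates, so $\mathcal G(P_k,P_l)=0$ for $k\ne l$. At a critical point $a=-3y^2$, which gives

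$$
3by-\tfrac23a^2=3y\Phi,\qquad 2ay+3b=3\Phi,\qquad S_u=y\Phi_{uu}-\tfrac13a'^2 .
$$

Consequently, at $P_k$,

$$
\mathcal G(P_k,P_k)=3y\Phi R_u+3\Phi S_u=\Phi\,(6y\Phi_{uu}-a'^2)=\Phi H .
$$

Comparison with (3.2) yields

$$
\sum_{d,e}\Gamma(w_d,w_e)\,\varphi_d\,\tilde\varphi_e=\mathcal G\qquad\text{in }Q\otimes Q.\tag{3.4}
$$

It remains to expand $\mathcal G$ in the basis. It has degree at most one in $y$. Its $y$-free part has degree at most $5$ in $u$. Its part linear in $y$ has degree $4$ in $u$, with leading term $-3yu^4\tilde R$. The same holds in the variables $\tilde P$. The expansion is therefore obtained in two steps:

1. Add $3yu^4\tilde R+3\tilde y\tilde u^4R$ to $\mathcal G$. This removes $yu^4$ and $\tilde y\tilde u^4$.
2. Among the remaining monomials, replace $u^4$ by $u^4-R/5$ and $u^5$ by $u^5-uR/5$. Do the same for $\tilde u^4$ and $\tilde u^5$.

Only the basis monomials $yu^j$ and $u^j$, $0\le j\le3$, survive.

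### 3.3 The flag

Give $y,\tilde y$ weight $3$, give $u,\tilde u$ weight $2$, and give $w_d$ weight

$$
f_d=\lceil d/3\rceil=1,3,4,5,6,7,8,10 .\tag{3.5}
$$

Then $a,b,R$ are homogeneous of weights $7,10,8$, and $S$ has weight at most $12$. So $\mathcal M$ has weight at most $22$, and $\mathcal G$ has weight at most $20$. Step 1 adds terms of weight $19$, and step 2 preserves weights.

The monomial $\varphi_d$ has weight $10-f_d$. Hence (3.4) gives

$$
\delta(\Gamma(w_d,w_e))\le20-(10-f_d)-(10-f_e)=f_d+f_e .
$$

This is (2.2), and (I) is proved.

### 3.4 The Hamiltonian

By (2.3),

$$
h_{E_8}=\sum_{d,e}\partial_{w_d}\Gamma(w_d,w_e)\partial_{w_e}+(2k-1)\sum_d(Kw_d)\,\partial_{w_d}-2\omega\sum_d d\,w_d\partial_{w_d}.\tag{3.6}
$$

The discriminant $J^2$ is proportional to $\prod_kc_k$. So (3.2) gives $\sum_d(Kw_d)\varphi_d=H/2$ in $Q$. Explicitly,

$$
\begin{aligned}
Kw_2&=60,& Kw_{18}&=-4w_8^2-9w_2w_{14}+\tfrac{63}{10}w_2^2w_{12},\\
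Kw_8&=\tfrac{63}{10}w_2^3,& Kw_{20}&=6w_{18}+\tfrac{21}{10}w_2^2w_{14},\\
Kw_{12}&=-14w_2w_8,& Kw_{24}&=-4w_8w_{14}-6w_2w_{20}+\tfrac{21}{5}w_2^2w_{18},\\
Kw_{14}&=18w_{12}+\tfrac{21}{5}w_2^2w_8,\quad& Kw_{30}&=-2w_8w_{20}-\tfrac12w_{14}^2+\tfrac{21}{10}w_2^2w_{24}.
\end{aligned}
$$

As a check, (3.4) gives $\Gamma(w_2,w_d)=\frac d2w_d$, so that $w_2=|x|^2/4$. The value $Kw_2=60$ then agrees with the number $120$ of positive roots.

The coordinates $w_d$ are real. Indeed, (3.4) has rational coefficients, so $w_d\mapsto\bar w_d$ is a graded automorphism of $\mathcal A$ preserving $\Gamma$. It lifts to an orthogonal map permuting the mirrors, and every such map lies in $W(E_8)$.

The operator (3.6) belongs to the Lie algebra spanned by the $w^p\partial_w^r$ with $f\cdot p\le f\cdot r$. This is the analogue of the flag-preserving part of $g^{(2)}$. The operator is triangular with respect to the degree in $x$. Its eigenfunction with leading monomial $\prod w_d^{n_d}$ has eigenvalue $-2\omega\sum d\,n_d$ and can be taken in $\mathcal P_m$ with $m=\sum f_dn_d$.

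## 4. Minimal flags

### 4.1 The rational models

Take an invariant flag in homogeneous generators $t_d$. Match the entries $f_d^*$ of the table with the degrees in increasing order. We prove that $f_d\ge f_d^*$ for every $d$, which implies the lower bound in (II). This is trivial for $t_2\propto q=|x|^2$.

**The equilibrium point.** Let $N$ be the number of positive roots, and let $x_0$ maximize $J^2$ on the real unit sphere. Up to scale this is the classical equilibrium, whose relation to the quantum eigenfunctions is studied in [11]. We have $J(x_0)\ne0$ and $\nabla\log J(x_0)=Nx_0$. So for $F$ homogeneous of degree $D$,

$$
(KF)(x_0)=ND\,F(x_0).\tag{4.1}
$$

Call a monomial in the $t_d$ *active* if it does not vanish at $x_0$. Let $\mu(D)$ be the least weight of an active monomial of degree $D$. Since $K$ does not raise weights, (4.1) gives

$$
\mu(D-2)\le\mu(D).\tag{4.2}
$$

There are no invariants of degree one, so active monomials have even degree.

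The derivation $K$ lowers degrees by two, and $Kq=2N$. Starting from real basic invariants $s_d$, $d>2$, define

$$
T_d=\sum_{j\ge0}\frac1{j!}\Big(-\frac q{2N}\Big)^jK^js_d .
$$

These are real basic invariants with $KT_d=0$. By (4.1) they vanish at $x_0$. In the coordinates $(q,T_d)$ we have $K=2N\partial_q$. Let $I$ be the ideal generated by the $T_d$.

**Two cases.** For each $d>2$ one of the following holds.

**(a)** $Kt_d\notin I^2$. Then $Kt_d$ contains a monomial $M\notin I^2$ of degree $d-2$, and $\delta(M)\le f_d$. If $t_d$ is active, then by (4.1) this case holds with $M$ active.

**(b)** $Kt_d\in I^2$. Integration in $q$ gives $t_d\equiv cT_d \pmod{I^2}$, with $c\neq0$ because $t_d$ is a generator. So $t_d$ is not active. Since $J(x_0)\ne0$, we also have $\Gamma(t_d,t_d)(x_0)=c^2|\nabla T_d(x_0)|^2\ne0$. Then (2.2) gives

$$
2f_d\ge\mu(2d-2).\tag{4.3}
$$

**The dihedral groups, including $G_2$.** In case (a), $p$ is even and $f_p\ge p/2-1$. In case (b), $2f_p\ge p-1$. Either way $f_p\ge\lfloor(p-1)/2\rfloor$.

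To attain the bound, put $\zeta=x_1+ix_2$. For odd $p$ take $t_p=\operatorname{Re}\zeta^p$, so that $\Gamma(t_p,t_p)=p^2q^{p-1}$. For even $p$ take $t_p=\operatorname{Re}\zeta^p+q^{p/2}$, so that $\Gamma(t_p,t_p)=2p^2q^{p/2-1}t_p$.

**Preliminary bounds.** We first show that

$$
f_8\ge3\quad\text{for }E_8,\qquad f_6\ge2,\quad f_{18}\ge3\quad\text{for }E_7.\tag{4.4}
$$

For $E_8$, case (a) gives $M=t_2^3$. In case (b) the only active monomial of degree $10$ is $t_2^5$, so $2f_8\ge\mu(14)\ge\mu(10)\ge5$.

For $E_7$, induction on $d$ shows that $f_d\ge2$ for all $d>2$. This is immediate in case (a). In case (b) every active monomial of degree $d$ is a product of lower generators, so $2f_d\ge\mu(2d-2)\ge\mu(d)\ge3$.

Now take $d=18$. In case (a), every monomial of degree $16$ has weight at least $3$. In case (b), a monomial of weight at most $4$ without $t_{18}$ has degree at most $28$, so $2f_{18}\ge\mu(34)\ge5$. This proves (4.4).

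Using (4.4), Appendices A and B prove that

$$
\begin{aligned}
E_8:&\quad f_{14}\ge5\quad\text{and}\quad\max(f_{18},f_{20})\ge7;\\
E_7:&\quad\max(f_{10},f_{12})\ge3 .
\end{aligned}\tag{4.5}
$$

**The inductive step in case (a).** Inspection of the table shows that every monomial of degree $d-2$ has $f^*$-weight at least $f_d^*$, with four exceptions:

- $t_5^2$ for $E_6$, $d=12$;
- $t_{10}$ for $E_7$, $d=12$;
- $t_{12}$ for $E_8$, $d=14$;
- $t_{18}$ for $E_8$, $d=20$.

The first exception lies in $I^2$, so it cannot be $M$. In the other three, $f_d<f_d^*$ would give respectively $f_{10}\le f_{12}\le2$, $f_{14}\le4$, or $f_{18}\le f_{20}\le6$. Each contradicts (4.5). Hence in case (a), $f_d\ge f_d^*$ whenever the generators occurring in $M$ satisfy their bounds.

**End of the proof.** Apply this step first to the active generators, by induction on $d$, always choosing $M$ active. All active generators then satisfy their bounds. It follows that $\mu(D)\ge\rho D$, where $\rho$ is the least value of $f_d^*/d$ over even degrees:

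$$
\rho=\tfrac14,\ \tfrac14,\ \tfrac15,\ \tfrac13,\ \tfrac3{10},\ \tfrac25\qquad\text{for }F_4,\ E_6,\ E_7,\ E_8,\ H_3,\ H_4 .
$$

In case (b), inequality (4.3) now gives $f_d\ge\lceil\rho(d-1)\rceil$. This equals $f_d^*$ for every entry with $d>2$, except $d=6$ in $E_7$, which is covered by (4.4).

A second induction on $d$, over all generators, treats those in case (a). This completes the proof of (II).

### 4.2 The trigonometric models

The orbit sums $\tau_\lambda=\sum_{\nu\in W\lambda}e^{i\nu\cdot x}$, with $\lambda$ a dominant weight, form a basis of $\mathcal A$. For a nonzero dominant vector $\xi=\sum f_i\alpha_i^\vee$ of the coroot lattice, put

$$
\mathcal P_m(\xi)=\langle\tau_\lambda\mid\lambda\cdot\xi\le m\rangle .\tag{4.6}
$$

The operator $h^{(t)}$ is triangular in this basis for the dominance order [4]. So is the transition to monomials in the fundamental orbit sums. Hence (4.6) is an invariant flag with weights $f_i$. We now show that there are no others.

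Take any invariant flag (1.3), and consider the curves $t_i=c_is^{f_i}$ as $s\to\infty$. Let $c$ vary in a small ball $U\subset(\mathbb C^*)^n$ on whose closure the top-weight part of the discriminant does not vanish. For large $|s|$ the curves avoid the discriminant. They therefore lift holomorphically to the complex torus after a substitution $s=\sigma^r$.

Each exponential $e^{i\nu\cdot x}$ is integral over $\mathcal A$. So it grows at most polynomially in $\sigma$ and is meromorphic at $\sigma=\infty$. After shrinking $U$,

$$
ix=\xi\log s+\eta(c)+O(1/\sigma),\tag{4.7}
$$

where $\xi$ is real, $\eta$ is holomorphic, and the remainder is holomorphic in $(c,1/\sigma)$. Changing the lift by an element of $W$, we may take $\xi$ dominant.

The matrix $Z=\partial x/\partial\log t=\partial x/\partial\log c$ tends to $-i\,\partial\eta/\partial\log c$. On the other hand,

$$
\big(Z^{-1}(Z^{-1})^{T}\big)_{ij}=\frac{\Gamma_{ij}}{t_it_j},
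$$

and this stays bounded by (2.2). So $\det Z$ stays away from zero, and $\eta$ is locally biholomorphic. In particular, the functions $e^{\nu\cdot\eta(c)}$ for distinct weights $\nu$ are linearly independent on $U$.

Now let $F=\sum F_\nu e^{i\nu\cdot x}\in\mathcal A$. For generic $c$, its order of growth in $s$ is $\delta(F)$. By (4.7) and the linear independence, the leading exponentials cannot cancel. Thus

$$
\delta(F)=\max\{\nu\cdot\xi\mid F_\nu\ne0\}.
$$

Applied to the fundamental orbit sums, this shows that $\xi$ is a nonzero vector of the coroot lattice. It also shows that $\mathcal P_m=\mathcal P_m(\xi)$. The dimensions of these spaces determine the characteristic vector. This classification parallels the description of invariant valuations on symmetric varieties by a Weyl chamber in the theory of Luna and Vust [12].

Let $\theta$ be the highest root, so that $\theta^\vee$ is the smallest dominant coroot. The irreducible module of the dual Lie algebra with highest weight $\xi$ is nontrivial and has zero as a weight. It therefore has a coroot as a weight. So $\xi-\theta^\vee$ is a nonnegative combination of simple coroots, and

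$$
\mathcal P_m(\xi)\subset\mathcal P_m(\theta^\vee)\quad\text{for all }m.
$$

This proves (III).

For the trigonometric $G_2$ model, the characteristic vectors are exactly the pairs of positive integers with

$$
3f_1\le2f_2\le4f_1 .
$$

Each invariant flag is contained, term by term, in the flag $(1,2)$ of [2]. For $F_4,E_6,E_7$ the trigonometric and rational minimal vectors coincide. For $E_8$ the trigonometric one is $(2,2,3,3,4,4,5,6)$.

## 5. Conclusion

The flags known for $G_2,F_4,E_6,E_7,H_3,H_4$, and for the trigonometric $E_8$ model, cannot be improved by any polynomial change of coordinates at any coupling. The flag known for the rational $E_8$ model can be improved. Its minimal flag is given by the coefficients of the curve (3.1) with weights $\lceil d/3\rceil$. As $m\to\infty$, the dimensions of its spaces exceed those of the flag in [6] by the factor $231/128$.

The rational $A_n$ and $B_n$ models preserve the flag $(1,\dots,1)$ [3], which is trivially minimal. The same holds for $D_n$ in the usual $B_n$-invariant variables. We have not treated the rational $D_n$ model on its full ring of invariants, or chains of invariant subspaces not of the form (1.3).

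## Appendix A. Inequalities for $E_8$

Let $p_l$ be the point of $\mathbb C^n/W$ where $t_l=1$ and all other generators vanish. If $\Gamma_{de}(p_l)\ne0$, then $\Gamma_{de}$ contains a power of $t_l$. By (2.2),

$$
l\mid d+e-2,\qquad f_d+f_e\ge\frac{d+e-2}{l}\,f_l .\tag{A.1}
$$

The point $p_l$ lies in

$$
V_l=\{t_d=0\text{ whenever }l\nmid d\}=\{w_d=0\text{ whenever }l\nmid d\}.
$$

This is the fixed locus of $x\mapsto e^{2\pi i/l}x$, familiar from Springer's theory [13]. It does not depend on the choice of generators.

By the theorem in Section 3.1, the image of $\Gamma$ is the ideal $\Phi Q$. So the corank of $\Gamma$ is $\dim Q/\Phi Q$, the total Tjurina number of the curve $\Phi=0$.

**The coordinate axes.** For $l=30,24,20,18,14$ the locus $V_l$ is a line, and we find:

| $l$ | curve | singular points | rank of $\Gamma$ | nonzero entries |
|---|---|---|---|---|
| $30$ | $y^3+u^5+1$ | none | $8$ | $\Gamma_{14,18}$ |
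| $24$ | $y^3+u^5+u$ | none | $8$ | $\Gamma_{12,14},\ \Gamma_{20,30}$ |
| $20$ | $y^3+u^5+y$ | none | $8$ | $\Gamma_{8,14}$ |
| $18$ | $y^3+u^5+u^2$ | one cusp | $6$ | $\Gamma_{14,24}$ |
| $14$ | $y^3+u^5+yu$ | one node | $7$ | $\Gamma_{20,24}$ |

In the first three cases, each listed entry is the only one that (A.1) allows in row $14$ or row $20$ of the matrix $\Gamma$.

For $l=18$ the other allowed entries are $(2,18),(18,20),(8,12),(8,30)$, which give rank at most $4$. For $l=14$ they are $(2,14),(14,30),(8,8),(12,18)$, which give rank at most $5$. Therefore

$$
\begin{gathered}
f_{30}\le f_{14}+f_{18},\qquad f_{24}\le f_{12}+f_{14},\qquad 2f_{24}\le f_{20}+f_{30},\\
f_{20}\le f_8+f_{14},\qquad 2f_{18}\le f_{14}+f_{24},\qquad 3f_{14}\le f_{20}+f_{24}.
\end{gathered}\tag{A.2}
$$

**The point $p_8$.** On $V_8$ the following relations hold in $Q$:

$$
y^2=-\tfrac13w_8u^2,\qquad u^4=-\tfrac15(2w_8yu+w_{24}),\qquad \Phi=\tfrac4{15}w_8yu^2+\tfrac45w_{24}u .
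$$

They show that the coefficients of $\varphi_{14}=yu$ in $y\Phi$ and in $u^3\Phi$ are

$$
\tfrac4{225}(2w_8^3+45w_{24}),\qquad-\tfrac4{1125}w_8(4w_8^3+105w_{24}).
$$

These have no common zero with $w_8\ne0$. So $dw_{14}$ does not annihilate the image of $\Gamma$ at $p_8$.

The other monomials of degree $14$ vanish to second order on $V_8$. Hence $dt_{14}$ is a nonzero multiple of $dw_{14}$ there, and row $14$ of $\Gamma(p_8)$ is nonzero. By (A.1),

$$
f_{12}+f_{14}\ge3f_8\qquad\text{or}\qquad f_{14}+f_{20}\ge4f_8 .\tag{A.3}
$$

**The point $p_{12}$.** On $V_{12}$ the curve is $y^3+u(u^4+w_{12}u^2+w_{24})=0$. A root of $b$ of multiplicity $j$ contributes $2(j-1)$ to the Tjurina number. For $(w_{12},w_{24})\ne0$, $b$ has at worst one triple root or two double roots. Hence

$$
\operatorname{rank}\Gamma(p_{12})\ge4 .\tag{A.4}
$$

**Proof that $f_{14}\ge5$.** Suppose $f_{14}\le4$. The second alternative in (A.3), together with $f_{20}\le f_8+f_{14}$, would give $2f_{14}\ge3f_8\ge9$. So the first alternative holds. Writing $v=f_{12}$, we obtain $v\ge5$ from (4.4). By (A.2),

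$$
f_8\le\tfrac{v+4}3,\quad f_{20}\le\tfrac{v+16}3,\quad f_{24}\le v+4,\quad f_{18}\le\tfrac{v+8}2,\quad f_{30}\le\tfrac{v+16}2 .
$$

For $v\ge5$ these bounds imply

$$
\begin{aligned}
f_{12}+f_{14}&\le v+4<2v,& f_8+f_{18}&\le\tfrac{5v+32}6<2v,\\
f_{14}+f_{24}&\le v+8<3v,& f_8+f_{30}&\le\tfrac{5v+56}6<3v,\\
f_{18}+f_{20}&\le\tfrac{5v+56}6<3v,\quad& f_{20}+f_{30}&\le\tfrac{5v+80}6<4v .
\end{aligned}
$$

By (A.1), the six corresponding entries of $\Gamma(p_{12})$ vanish. The only other allowed entries are $(2,12)$ and $(2,24)$. So the rank is at most $2$, contradicting (A.4).

**Proof that $\max(f_{18},f_{20})\ge7$.** By (A.2),

$$
6f_{14}\le2f_{20}+2f_{24}\le3f_{20}+f_{30}\le3f_{20}+f_{14}+f_{18}.
$$

Thus $3f_{20}+f_{18}\ge5f_{14}\ge25$, which is impossible if both weights are at most $6$.

## Appendix B. The inequality for $E_7$

The theorem of Section 3.1 and the rule (A.1) apply also to

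$$
\Phi=y^3+(u^3+w_8u+w_{12})y+w_2u^4+w_6u^3+w_{10}u^2+w_{14}u+w_{18}.
$$

The curves $y^3+yu^3+1=0$ and $y^3+yu^3+u=0$ are smooth. So $\Gamma$ is nondegenerate at $p_{18}$ and at $p_{14}$. Row $10$ at the first point and row $12$ at the second give

$$
f_{18}\le2f_{10},\qquad2f_{14}\le f_{12}+f_{18}.
$$

Suppose that $f_{10}\le2$ and $f_{12}\le2$. Together with (4.4), this gives

$$
f_6\ge2,\qquad f_{14}\le3,\qquad f_{14}<f_{18}.\tag{B.1}
$$

**Vector fields on $V_6$.** Put $B=w_6$, $A=w_{12}$, $C=w_{18}$. On $V_6$ we have $\Phi=y^3+Ay+C+u^3(y+B)$. This curve is singular exactly when $\Theta D=0$, where

$$
\Theta=C-AB-B^3,\qquad D=4A^3+27C^2 .
$$

The vector fields

$$
X_0=B\partial_B+2A\partial_A+3C\partial_C,\qquad
X_1=-(B^2+\tfrac23A)\partial_B+3C\partial_A-\tfrac23A^2\partial_C,\qquad
X_2=\Theta\,\partial_B
$$

have degrees $0,6,12$ and satisfy

$$
\begin{aligned}
X_0D&=6D,& X_1D&=0,& X_2D&=0,\\
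X_0\Theta&=3\Theta,& X_1\Theta&=-3B\Theta,\quad& X_2\Theta&=-(A+3B^2)\Theta .
\end{aligned}
$$

Their determinant is a nonzero multiple of $\Theta D$. By Saito's criterion [14], they form a basis of the polynomial vector fields tangent to $\Theta D=0$.

Consider the fields $\Gamma(t_d,\cdot)$ for $d=2,8,14$. They are tangent to $V_6$ for reasons of degree. They are tangent to the discriminant because $\Gamma(t_d,J^2)=2J^2Kt_d$. Their restrictions to $V_6$ are independent wherever $\Theta D\ne0$, since $\Gamma$ is nondegenerate there.

The first two have degrees $0$ and $6$, so they lie in the span of $X_0,X_1$. Up to a nonzero constant, the third is therefore

$$
X=X_2+cBX_1+\kappa X_0 ,
$$

with $c\in\mathbb C$ and $\kappa$ of degree $12$. By (2.2), $X$ raises weights by at most $f_{14}$.

**The contradiction.** On $V_6$ we may normalize $t_6=B$ and $t_{12}=A+\gamma B^2$. The polynomials

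$$
XD/D=6\kappa,\qquad X\Theta/\Theta=-A-3(1+c)B^2+3\kappa
$$

have weight at most $3$, whereas $t_6^2$ has weight at least $4$. So both are multiples of $t_{12}$. This gives $\gamma=3+3c$.

Next, $Xt_{12}$ has weight at most $f_{12}+f_{14}$. By (B.1) it contains neither $t_6^4$ nor $t_6t_{18}$. So it vanishes when $t_{12}=0$. At $A=-\gamma B^2$, direct substitution gives

$$
Xt_{12}=(2\gamma+3c)\,BC+\big[2\gamma(\gamma-1)-2c\gamma+\tfrac43c\gamma^2\big]B^4 .
$$

The equations $2\gamma+3c=0$ and $\gamma=3+3c$ give $\gamma=1$ and $c=-\frac23$. The bracket then equals $\frac49\neq0$. This contradiction proves that $\max(f_{10},f_{12})\ge3$.
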